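\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\C{{\bf C}}
\newcommand\Chat{{\hat{\C}}}
\renewcommand\P{{\bf P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Rat{\mathrm{Rat}}
\newcommand\Poly{\mathrm{Poly}}
\newcommand\M{\mathrm{M}}
\newcommand\MP{\mathrm{MP}}
\newcommand\Ratbar{\overline{\Rat}}
\newcommand\Mbar{\overline{\M}}
\newcommand\MPhat{\widehat{\MP}}
\newcommand\topic[1]{\par\bigskip\noindent{\bf #1}}

\begin{document}

\title{Finiteness for degenerate polynomials, without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco proved that when polynomials of degree $d$ diverge in moduli space, every limit of their measures of maximal entropy is a finite sum of atoms with masses in $\Z[1/d]$. We give a short proof, by counting zeroes of a single rescaled iterate. The same count yields her theorem that finitely many iterates determine all the others at the GIT boundary. We also show that the resulting compactification is projective in the algebraic sense, and not only c-analytically.
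\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

This note gives elementary proofs of the two finiteness theorems of \cite{D:finite}. Fix $d\geq 2$. Write $\Poly_d$ for the space of complex polynomials of degree $d$, and
	$$\MP_d = \Poly_d/\Aut(\C)$$
for the space of their affine conjugacy classes. A sequence $f_n$ {\em diverges} in $\MP_d$ if it leaves every compact set; equivalently, no subsequence can be made to converge in $\Poly_d$ by affine conjugations. Both theorems concern such sequences, and both will follow from Proposition \ref{key}.

\topic{Maximal measures.}
Let $m(f)$ be the measure of maximal entropy of $f\in\Poly_d$. Limits of measures are weak limits on the Riemann sphere $\Chat$.

\begin{theorem} \label{measures}
Suppose $f_n$ diverges in $\MP_d$, and let $\mu$ be a subsequential limit of $m(f_n)$. Then $\mu$ has finite support, and its masses lie in $\Z[1/d]$. More precisely, if $k\geq 1$ is an integer with
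	$$\mu(\C) > \left(1-\frac1d\right)^k,$$
then $d^k\mu$ is a sum of $d^k$ unit point masses, not necessarily distinct.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{D:finite}. The threshold in the second is sharp for all $d$ and $k$ (see \S\ref{maximal}).

\topic{Moduli space compactification.}
Let $\Mbar_D$ be Silverman's GIT compactification of the moduli space of rational maps of degree $D$ \cite{Silverman}. Define
	$$\MPhat_d \subset \prod_{i=1}^\infty \Mbar_{d^i}$$
to be the closure of the set of sequences $([f],[f^2],[f^3],\ldots)$ with $f\in\Poly_d$, and let $\Gamma_d(j)$ be its projection to the first $j$ factors. Being the closure of the image of $\Poly_d$ under a morphism, $\Gamma_d(j)$ is an irreducible projective variety. The next statement is \cite[Theorem 1.2]{D:finite}. In it, {\em c-analytic} means continuous everywhere and analytic off the singular locus.

\begin{theorem} \label{iterates}
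Choose $k$ with $(1-1/d)^k\leq 1/2$, and set $N=k+1$. Then the projection $\MPhat_d\to\Gamma_d(N)$ is a homeomorphism. For each $j\geq N$, the projection $\Gamma_d(j)\to\Gamma_d(N)$ is a bijective morphism with c-analytic inverse.
\end{theorem}

It was deduced in \cite[Corollary 1.3]{D:finite} that iteration extends c-analytically to a projective compactification, and analytically if the varieties $\Gamma_d(N)$ are normal. A standard Noetherian argument shows that the normality hypothesis can be dropped, if one allows an ineffective increase in $N$.

\begin{cor} \label{projective}
There is an $N'=N'(d)$ such that $\Gamma_d(j)\to\Gamma_d(N')$ is an isomorphism of varieties for all $j\geq N'$. Thus $\MPhat_d$ is a projective variety, and $f\mapsto f^n$ extends to a morphism $\MPhat_d\to\MPhat_{d^n}$ for every $n\geq 1$.
\end{cor}

\topic{Earlier work.}
The proofs in \cite{D:finite} use the polynomial trees of DeMarco and McMullen \cite{DM:trees}, the compactness of the space of normalized trees, the properness of the maximal escape rate \cite{BH}, and estimates on moduli of annuli. None of these is needed here. We do keep two ideas from \cite{D:finite}: each iterate costs a factor $(d-1)/d$ in mass, which is inequality (2.2) there, and one extra iterate avoids strictly semistable limits in odd degree.

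The closest method is that of DeMarco and Faber \cite[\S2]{DF}, developed further by Kiwi and Nie \cite{KN}. To show that limit measures of degenerating rational maps are countable sums of atoms, DeMarco and Faber change coordinates in the target of each iterate and pass to the limit in the pullback equation. We borrow this device. They choose a new coordinate for every iterate, so that the limit is nonconstant. We use one coordinate, in which the Julia set has unit size, and iterate until the limit is the constant $\infty$.

Degenerations can also be studied on the Berkovich line; see \cite{DF}, \cite{FG}, and, for semistability of the iterates of a non-archimedean polynomial, \cite{NO}.

\topic{Background.}
Put $\Delta_R=\{|z|<R\}$. Let $V_D$ be the vector space of polynomials of degree at most $D$, and let $\|Q\|$ be the largest modulus of a coefficient of $Q$. For nonzero $Q\in V_D$, define the probability measure
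	$$Z_D(Q) = \frac1D\Big( (D-\deg Q)\,\delta_\infty + \sum_{Q(z)=0}\delta_z \Big).$$
Zeroes and preimages are always counted with multiplicity. The measure $Z_D(Q)$ is unchanged when $Q$ is multiplied by a nonzero constant. By continuity of roots, it depends continuously on $Q\in V_D\setminus\{0\}$.

From dynamics we need only the following classical facts \cite{Brolin}, \cite{Lyubich}. The probability measure $m(f)$ has no atoms and is carried by the compact set $K(f)$ of points with bounded orbit. It is natural under affine conjugation, and it satisfies $f^*m(f)=d\cdot m(f)$. Iterating the last relation gives
\begin{equation} \label{balanced}
	m(f) = \int Z_{d^k}(f^k-w)\; dm(f)(w) \qquad (k\geq 1).
\end{equation}
The facts about GIT used for Theorem \ref{iterates} are stated in \S\ref{GIT}.

\bigskip
\section{A normal form for polynomials}

In this section we scale the Julia set to unit size. In that coordinate, degeneration simply means that the leading coefficient is large.

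\begin{lemma} \label{normalform}
Suppose $f_n$ diverges in $\MP_d$. For all large $n$ there is an affine map $A_n$ such that $g_n=A_n\circ f_n\circ A_n^{-1}$ has the form
\begin{equation} \label{form}
	g_n(z)=\lambda_n\prod_{i=1}^d (z-\zeta_{n,i}),
	\qquad \zeta_{n,1}=0,\quad \zeta_{n,2}=1,\quad |\zeta_{n,i}|\leq 1.
\end{equation}
Moreover $\lambda_n\to\infty$, and $K(g_n)\subset\Delta_2$ for all large $n$.
\end{lemma}

\begin{proof}
Let $p_n\in\C$ be a fixed point of $f_n$, and let $q_n$ be a point of $f_n^{-1}(p_n)$ farthest from $p_n$. If $q_n=p_n$ then $f_n$ is conjugate to $z^d$, which happens for only finitely many $n$. Otherwise $A_n(z)=(z-p_n)/(q_n-p_n)$ gives (\ref{form}).

If $s_n^{d-1}=\lambda_n$, then $s_n\, g_n(z/s_n)=\prod_i (z-s_n\zeta_{n,i})$ is a monic conjugate of $f_n$ whose zeroes have modulus at most $|s_n|$. So divergence forces $\lambda_n\to\infty$. Finally, if $|\lambda_n|\geq 4$ and $|z|\geq 2$, then $|g_n(z)|\geq 4(|z|/2)^d\geq 2|z|$, so the orbit of $z$ is unbounded.
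\end{proof}

\begin{lemma} \label{count}
Fix $R\geq 2$. For all large $n$, the following holds. If $U\subset\C$ is connected and $g_n^k(U)\subset\Delta_R$, then $g_n^k$ takes each value at most $(d-1)^k$ times on $U$.
\end{lemma}

\begin{proof}
Let $W=g_n^{-1}(\Delta_R)$. Once $|\lambda_n|\geq (3d)^dR$, every point of $W$ is within $1/(3d)$ of some $\zeta_{n,i}$. Hence $W\subset\Delta_R$, and the projection of $W$ to the real axis has length at most $2/3$. Since $W$ contains $0$ and $1$, it is disconnected. Its components map properly onto $\Delta_R$ with degrees adding up to $d$, so each of these degrees is at most $d-1$.

Because $W\subset\Delta_R$, we find successively that $g_n^{k-1}(U),\ldots,g_n(U),U$ all lie in $W$. Each of these $k$ sets is connected, so on each of them $g_n$ takes any value at most $d-1$ times.
\end{proof}

\bigskip
\section{Maximal measures}
\label{maximal}

We now prove Theorem \ref{measures}, and then check that its threshold is sharp. The notation $A_n$, $g_n$ is that of Lemma \ref{normalform}.

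\begin{prop} \label{key}
Suppose $f_n$ diverges in $\MP_d$, that $m(f_n)\to\mu$, and that $\mu(\C)>(1-1/d)^k$. Set
	$$F_n = A_n\circ f_n^k = g_n^k\circ A_n \in V_{d^k}.$$
Then, along a subsequence, $\|F_n\|\to\infty$ and $F_n/\|F_n\|$ converges to a nonzero polynomial $P$ with $\mu=Z_{d^k}(P)$.
\end{prop}

\begin{proof}
The map $A_n$ carries $m(f_n)$ to $m(g_n)$, so for large $n$ equation (\ref{balanced}) becomes
\begin{equation} \label{average}
	m(f_n)=\int_{\Delta_2} Z_{d^k}(F_n-w)\; dm(g_n)(w).
\end{equation}

Choose an open disk $U\subset\C$ with $\mu(U)>(1-1/d)^k$. Suppose the norms $\|F_n\|$ are bounded. Then the sets $F_n(U)=g_n^k(A_n(U))$ lie in a fixed disk $\Delta_R$. By Lemma \ref{count}, applied to $A_n(U)$, each polynomial $F_n-w$ has at most $(d-1)^k$ zeroes in $U$ when $n$ is large. Now (\ref{average}) gives
	$$\mu(U)\leq\liminf_{n\to\infty} m(f_n)(U)\leq \frac{(d-1)^k}{d^k},$$
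a contradiction.

We may therefore pass to a subsequence along which $\|F_n\|\to\infty$ and $F_n/\|F_n\|\to P$, with $\|P\|=1$. Then $(F_n-w)/\|F_n\|\to P$ uniformly for $w\in\Delta_2$. By continuity of $Z_{d^k}$ at $P$, the right side of (\ref{average}) converges to $Z_{d^k}(P)$.
\end{proof}

\topic{Proof of Theorem \ref{measures}.}
Pass to a subsequence with $m(f_n)\to\mu$. If $\mu(\C)=0$, then $\mu=\delta_\infty$. Otherwise $\mu(\C)>(1-1/d)^k$ for some $k$. For every such $k$, Proposition \ref{key} shows that $d^k\mu$ is a sum of $d^k$ unit point masses.
\qed

\topic{Sharpness.}
Let $g(z)=\lambda z^{d-1}(z-1)$, with $\lambda\to\infty$. This family diverges in $\MP_d$, since the fixed point near $1$ has multiplier asymptotic to $\lambda$. For $d=3$ it is conjugate to the family $\varepsilon z^3+z^2$ of \cite[\S4]{D:finite}.

Put $s_0=1$, and choose $s_j$ with $-\lambda s_j^{d-1}=s_{j-1}$. For $j\geq 1$ we have $s_j\to 0$ and
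	$$g(s_jz)/s_{j-1}=z^{d-1}(1-s_jz)\to z^{d-1}.$$
Fix $k\geq 1$ and let $e=(d-1)^k$. Composing these limits gives
	$$g^k(s_kz)\to z^e, \qquad \lambda^{-1}g^{k+1}(s_kz)\to P(z)=z^{e(d-1)}(z^e-1).$$
As in the last paragraph of the proof of Proposition \ref{key}, the maximal measures of $g(s_kz)/s_k$ converge to $\mu=Z_{d^{k+1}}(P)$. Here $\mu(\C)=(1-1/d)^k$, and each $e$-th root of unity has mass $d^{-k-1}$. So the strict inequality in Theorem \ref{measures} cannot be relaxed.

\bigskip
\section{Algebraic limits}

Let $\Ratbar_D=\P(V_D\oplus V_D)$ be the projective space of pairs $(Q_1:Q_2)$, regarded as numerator and denominator. It contains the space $\Rat_D$ of rational maps of degree $D$, and $f\in\Poly_D$ is the point $(f:1)$.

To find limits of the iterates, we choose coordinates in which the unit disk is close to being the smallest disk with a little more than half of the mass. This is the usual normalization by L\'evy's concentration function; it plays a role like that of the conformal barycenter in \cite{D:moduli}.

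\begin{prop} \label{limits}
Suppose $(1-1/d)^k\leq 1/2$, and let $f_n$ diverge in $\MP_d$. After passing to a subsequence and conjugating by affine maps, there is a nonzero $P\in V_{d^k}$ such that:
\begin{enumerate}
\item the measure $\mu=Z_{d^k}(P)$ satisfies
	$$\mu(\{z\})\leq\frac12 \ \mbox{ for all } z\in\C,
	\qquad \mu(\{\infty\})\leq\frac12-\frac1{2d^k};$$
\item $f_n^j\to (P^{d^{j-k}}:0)$ in $\Ratbar_{d^j}$ for every $j\geq k$.
\end{enumerate}
\end{prop}

\noindent
Exponents on $P$ denote powers, while those on $f_n$ and $g_n$ denote iterates.

\begin{proof}
Set $t=\frac12+\frac1{4d^k}$. Consider the closed disks of $m(f_n)$-mass at least $t$. Since $m(f_n)$ has compact support and no atoms, such disks exist and their radii have a positive infimum. Take one whose radius is less than twice the infimum, and conjugate so that it becomes the closed unit disk. Then
\begin{equation} \label{scale}
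	m(f_n)(\overline{\Delta}_1)\geq t,
	\qquad m(f_n)(B)<t \ \mbox{ for every disk $B$ of radius $1/2$.}
\end{equation}
Pass to a subsequence with $m(f_n)\to\mu$. By (\ref{scale}), we have $\mu(\C)\geq t>1/2$, and $\mu(\{z\})\leq t$ for all $z\in\C$. Proposition \ref{key} now provides a further subsequence and a polynomial $P$ with $\mu=Z_{d^k}(P)$. An element of $d^{-k}\Z$ either equals $1/2$ or differs from it by at least $1/(2d^k)$, and (1) follows.

For (2), put $F_{n,j}=g_n^j\circ A_n$, and define $c_{n,k}=\|F_{n,k}\|$ and $c_{n,j+1}=\lambda_nc_{n,j}^d$. We claim that for each $j\geq k$,
	$$c_{n,j}\to\infty \quad\mbox{and}\quad F_{n,j}/c_{n,j}\to P^{d^{j-k}} \qquad (n\to\infty).$$
The case $j=k$ is Proposition \ref{key}, and the inductive step follows from
	$$\frac{F_{n,j+1}}{c_{n,j+1}}=\prod_{i=1}^d\frac{F_{n,j}-\zeta_{n,i}}{c_{n,j}}.$$

Write $A_n^{-1}(z)=p_n+r_nz$. The disk with center $p_n$ and radius $2|r_n|$ carries all of $m(f_n)$. By (\ref{scale}), its radius exceeds $1/2$ and it meets $\overline{\Delta}_1$. Thus $|r_n|>1/4$ and $|p_n|\leq 1+2|r_n|\leq 6|r_n|$. Since $f_n^j=p_n+r_nF_{n,j}$, we conclude that
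\[
	(f_n^j:1)=\left(\frac{F_{n,j}+p_n/r_n}{c_{n,j}} : \frac1{r_nc_{n,j}}\right)
	\to (P^{d^{j-k}}:0). \qedhere
\]
\end{proof}

\bigskip
\section{Moduli space compactification}
\label{GIT}

It remains to pass from $\Ratbar_{d^j}$ to the quotient $\Mbar_{d^j}$.

\topic{GIT stability conditions.}
The group $\SL_2\C$ acts on $\Ratbar_D$ by conjugation. The quotient map $x\mapsto[x]\in\Mbar_D$ is a morphism on the open set of semistable points, which contains the stable points. All points of $\Rat_D$ are stable, and two stable points have the same image exactly when they are conjugate \cite[\S2]{Silverman}.

We need Silverman's numerical criterion \cite[Proposition 2.2]{Silverman} only for the points $(Q:0)$; see \cite[\S3]{D:moduli} for its formulation in terms of multiplicities. For either parity of $D$, it says that $(Q:0)$ is stable if and only if $\nu=Z_D(Q)$ satisfies
\begin{equation} \label{stable}
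	\nu(\{z\})\leq\frac12 \ \mbox{ for all } z\in\C,
	\qquad \nu(\{\infty\})<\frac12-\frac1{2D}.
\end{equation}

The point $(Q:0)$ is determined by $Z_D(Q)$, and as a map it is the constant $\infty$. A M\"obius conjugacy between two such points must therefore fix $\infty$. It follows that $(Q:0)$ and $(Q':0)$ are conjugate if and only if an affine map carries $Z_D(Q)$ to $Z_D(Q')$.

\topic{Proof of Theorem \ref{iterates}.}
The main point is that $x=(x_1,x_2,\ldots)\in\MPhat_d$ is determined by $x_1,\ldots,x_N$. Choose polynomials $f_n$ with $[f_n^j]\to x_j$ for all $j$.

\begin{enumerate}

\medskip
\item
If $f_n$ does not diverge in $\MP_d$, then conjugates of a subsequence converge to some $f\in\Poly_d$, and $x_j=[f^j]$ for all $j$. Among points of this kind, $x$ is determined by $x_1$.

\medskip
\item
If $f_n$ diverges, take $P$ and $\mu$ from Proposition \ref{limits}. For $j\geq N=k+1$, the measure $Z_{d^j}(P^{d^{j-k}})=\mu$ satisfies (\ref{stable}) with $D=d^j$. Hence $(P^{d^{j-k}}:0)$ is stable, and
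	$$x_j=[(P^{d^{j-k}}:0)] \qquad \mbox{for all } j\geq N.$$
In particular $x_N$ is not the class of a point of $\Rat_{d^N}$, so $x_N$ distinguishes this case from the first.

\medskip
\item
Let $x$ and $x'$ be points of the second kind, with measures $\mu$ and $\mu'$. For $j\geq N$, we have $x_j=x_j'$ if and only if an affine map carries $\mu$ to $\mu'$. This condition does not involve $j$. So $x_N=x'_N$ implies $x_j=x'_j$ for all $j\geq N$.

\medskip
\item
Thus for each $j\geq N$, the projection $\MPhat_d\to\Gamma_d(j)$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. The morphism
	$$\pi_j:\Gamma_d(j)\to\Gamma_d(N)$$
is then a homeomorphism too. A bijective morphism of irreducible complex projective varieties is finite and birational. So $\pi_j$ is an isomorphism over the normal locus of $\Gamma_d(N)$, which contains the smooth locus, and its inverse is c-analytic. \qed

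\end{enumerate}

\topic{Proof of Corollary \ref{projective}.}
Cover $\Gamma_d(N)$ by finitely many nonempty affine open sets, and let $\Spec S$ be one of them. Since $\pi_j$ is finite and birational, the preimage of this set is affine, and its coordinate ring $S_j$ lies in the integral closure $\tilde S$ of $S$ in its fraction field. The projections $\Gamma_d(j+1)\to\Gamma_d(j)$ give a chain of $S$-modules
	$$S=S_N\subset S_{N+1}\subset S_{N+2}\subset\cdots\subset\tilde S.$$
The integral closure of a finitely generated domain over $\C$ is a finite module over that domain \cite[Ch.~I, Theorem 3.9A]{Hartshorne}. As $S$ is Noetherian, the chain stabilizes. Choose $N'$ beyond which all of the finitely many chains are constant. Then $\Gamma_d(j)\to\Gamma_d(N')$ is an isomorphism for all $j\geq N'$, and we identify $\MPhat_d$ with this projective variety.

Finally, take $\ell\geq\max\{N'(d),N'(d^n)\}$. The coordinate projection
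	$$\Gamma_d(n\ell)\to\Gamma_{d^n}(\ell), \qquad
	(x_1,x_2,\ldots,x_{n\ell})\mapsto(x_n,x_{2n},\ldots,x_{n\ell}),$$
is a morphism $\MPhat_d\to\MPhat_{d^n}$ extending $f\mapsto f^n$.
\qed

\bigskip

\end{document}
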